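# The two kinds of Hochschild (co)homology of curved PI algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be a curved DG algebra and $C$ its DG category of perfect modules. Polishchuk and Positselski identified the Hochschild (co)homology of $C$ with the Hochschild (co)homology of the second kind of $B$, assuming a "resolution of the diagonal". We remove this assumption for all $\mathbb Z$-graded $B$ of finite global dimension over a perfect field that satisfy a polynomial identity and have Noetherian enveloping algebra. The differential and curvature are arbitrary. Over a smooth base with coordinates, and in particular in the $\mathbb Z/2$-graded case, we show that the two theories differ exactly by local cohomology or completion along Kodaira–Spencer classes. We deduce a noncommutative Sard theorem, a direct sum formula over critical values, and a positive answer to a question of Wong on dimer models.

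## 1. Introduction

Let $B=(B^\#,d,h)$ be a curved DG (CDG) algebra, flat over a commutative base ring $S$, and put $B^e=B\otimes_SB^{op}$. A CDG module is *perfect* if its underlying graded module is finitely generated and projective. Let $C$ be the DG category of perfect right $B$-modules. The letters $G$ and $F$ always denote a perfect left and a perfect right $B$-module.

A CDG $B^e$-module $M$ determines a DG $C$-bimodule $M_C$. Polishchuk and Positselski [PP] construct comparison maps

$$
HH_*(C,M_C)\to HH^{II}_*(B,M),\qquad HH^{II,*}(B,M)\to HH^*(C,M_C).\tag{1}
$$

Their main comparison theorem [PP, Theorems 3.5.C–D] says that these are isomorphisms if $B^\#$ has finite projective dimension as a bimodule and the following holds.

> **(RD)** The diagonal bimodule $B$ is generated, in the coderived category, by the bimodules $G\otimes_SF$.

### Previous results

In [PP], condition (RD) is verified for two classes. The first consists of matrix factorizations on smooth affine varieties over a perfect field with no nonzero critical value; this builds on [Dy, LP]. The second consists of algebras with a Koszul filtration, under an extra assumption on the dual coalgebra. For commutative matrix factorizations over an algebraically closed field of characteristic zero, [PP, §4.10] also gives a direct sum formula over the critical values.

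Later work treats the commutative case thoroughly. Preygel [Pr] proved a Thom–Sebastiani theorem (see also [KS]), and Efimov and Positselski [EP, Appendix B] weakened the geometric hypotheses. The most general formula I know is due to Walker, with an appendix by Briggs [Wa]. It concerns $B=(A,0,w)$ with $A$ commutative, evenly graded and essentially smooth over a regular excellent base. It identifies $HH_*(C)$ with the local cohomology of $(\Omega^*_{A/S},dw)$ along the nonregular locus of $w$.

Less is known for noncommutative algebras. Elagin, Lunts and Schnürer [ELS] proved smoothness of bounded derived categories of ordinary algebras finite over a finitely generated center, over a perfect field. That setting has no differential or curvature. Guan, Holstein, Lazarev and Rasmussen [GHLR] defined a different Hochschild cohomology of the second kind. Their identification of it with that of [PP] assumes a Künneth condition closely related to (RD). Wong [Wo] computed $HH^{II,*}$ for the Landau–Ginzburg models of consistent dimers on a torus, and left open whether it agrees with $HH^*(C)$.

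### New results

Throughout, $k$ is a perfect field and $\otimes=\otimes_k$. Gradings are by $\mathbb Z$ unless stated otherwise.

Call a $k$-algebra $E$ **of PI type** if it satisfies a polynomial identity and $E\otimes E^{op}$ is Noetherian. Every algebra that is a finite module over a central subalgebra essentially of finite type is of PI type. A CDG algebra $B$ is of PI type if $B^\#$ is. This imposes no condition on $d$ or $h$.

**Theorem A.** *Let $B$ be a CDG algebra of PI type over $S=k$. If $B^\#$ has finite global dimension, then both maps (1) are isomorphisms for every $M$, and $C$ is homologically smooth.*

*More precisely, with no assumption on global dimension, the following are equivalent, and they imply that $C$ is smooth.*

1. *Every finitely generated left or right CDG module lies in the thick subcategory of the absolute derived category generated by the perfect modules.*
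2. *The diagonal lies in the thick subcategory of $D^{abs}(B^e)$ generated by the $G\otimes F$.*
3. *Both maps (1) are isomorphisms for every $M$.*
4. *The second map (1) is an isomorphism for every $M$.*

Over a larger base (RD) can fail, and we compute the failure. Let $S$ be a commutative graded $k$-algebra concentrated in even degrees. Assume that $S$ is a localization of an étale algebra over a polynomial ring $k[s_1,\dots,s_n]$, with the $s_j$ homogeneous. Examples are polynomial rings, $k[u^{\pm1}]$, and all finitely generated field extensions of $k$.

Under the hypotheses of Theorem B below, we construct natural transformations $\kappa_j$ of degree $2-|s_j|$ on $D^{co}(B^e)$. Their values on the diagonal are the **Kodaira–Spencer classes** $\kappa_j\in HH^{II,*}(B)$. An object $Y$ is *torsion* if each $\kappa_j$ acts locally nilpotently on $\operatorname{Hom}^*(X,Y)$ for every perfect $B^e$-module $X$. Let $\Gamma_jY$ be the fibre of the map from $Y$ to the telescope $Y[\kappa_j^{-1}]$. The *local cohomology* of $Y$ is $\Gamma Y=\Gamma_1\cdots\Gamma_nY$, as in [BIK].

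**Theorem B.** *Let $B$ be a CDG $S$-algebra, flat over $S$ and of PI type over $k$, such that $(B^e)^\#$ has finite global dimension.*

1. *The localizing subcategory of $D^{co}(B^e)$ generated by the $G\otimes_SF$ consists exactly of the torsion objects.*
2. *For every $M$ there are isomorphisms*
$$HH_*(C,M_C)\cong \operatorname{Tor}^{B^e,II}_*(\Gamma B,M),\qquad HH^*(C,M_C)\cong\operatorname{Ext}_{B^e}^{II,*}(\Gamma B,M),$$
*under which the maps (1) are induced by $\Gamma B\to B$.*
3. *The following are equivalent: all the classes $\kappa_j$ are nilpotent; (RD) holds; the first map (1) is an isomorphism for all $M$; the second map (1) is an isomorphism for all $M$.*

Thus the Hochschild homology of $C$ is the local cohomology of the theory of the second kind along the $\kappa_j$. Its Hochschild cohomology is the corresponding derived completion.

**Theorem C.** *Let $B$ be a $\mathbb Z/2$-graded CDG $k$-algebra whose underlying ungraded algebra is of PI type and has finite global dimension. Then Theorem B applies, with a single even class $\kappa$.*

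1. *There is a long exact sequence*
$$\cdots\to HH_*(C,M_C)\to HH_*^{II}(B,M)\to HH_*^{II}(B,M)[\kappa^{-1}]\to\cdots.$$
2. *Suppose $B=(J,0,w)$ with $J$ purely even. Then $\kappa$ is the class of $w$. If $\epsilon(w)=w$ for some derivation $\epsilon$ of $J$, then both maps (1) are isomorphisms for all $M$.*
3. *Suppose $k$ is algebraically closed of characteristic zero. For $c\in k$, let $C_c$ be the category of perfect modules over $(B^\#,d,h-c)$. Then $\kappa$ is algebraic over $k$, and $H^0(C_c)\ne0$ exactly when $c$ is a root of its minimal polynomial. Each $C_c$ is smooth, and the comparison maps give isomorphisms*
$$\bigoplus_cHH_*(C_c,M_{C_c})\cong HH_*^{II}(B,M),\qquad HH^{II,*}(B,M)\cong\bigoplus_cHH^*(C_c,M_{C_c}).$$

Part 2 answers Wong's question (Corollary 7.1). We also remove the extra assumption from the Koszul case of [PP] for $\mathbb Z$-gradings over a perfect field (Corollary 4.1).

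For the bases $S$ above, Theorem B extends Walker's formula to noncommutative algebras with odd elements and a differential, to cohomology, and to arbitrary coefficients. We do not treat his other bases, such as $\mathbb Z$.

The main step is a Künneth theorem for arbitrary CDG bimodules (Theorem 3.4). We adjoin an element $\delta$ that makes the differential inner, obtaining an ordinary graded algebra. The Euler derivation then shows that every CDG bimodule is a retract, in the absolute derived category, of a bimodule over this ordinary algebra.

## 2. Conventions and cited results

A CDG algebra satisfies $d^2=[h,-]$ and $dh=0$. We have $d^2m=hm$ on left modules, $d^2m=-mh$ on right modules, and $d^2m=hm-mh$ on bimodules. For CDG modules, the words free, projective, injective and finitely generated refer to the underlying graded module. Global dimension is graded global dimension unless stated otherwise.

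For a CDG algebra $Q$, let $\widehat Q$ be the graded algebra obtained from $Q^\#$ by adjoining $\delta$ of degree $1$ with

$$\delta q-(-1)^{|q|}q\delta=dq,\qquad \delta^2=h.$$

This construction is due to Positselski. The algebra $\widehat Q$ is the quotient of an Ore extension by the central monic element $\delta^2-h$, so it is free over $Q^\#$ on $1,\delta$ on either side. Left CDG modules are graded left $\widehat Q$-modules, with $dm=\delta m$. Right CDG modules are graded right $\widehat Q$-modules, with $dm=-(-1)^{|m|}m\delta$. Free $\widehat Q$-modules are contractible.

Write $D^{abs}(Q)$ and $D^{co}(Q)$ for the absolute derived and coderived categories of all left CDG modules [PP, §3.2]. Write $\mathcal K(Q)$ for the homotopy category of projective ones. We use four facts.

**(P1)** [Po, §3.6] If $Q^\#$ has finite left global dimension, then $\mathcal K(Q)\simeq D^{abs}(Q)=D^{co}(Q)$.

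**(P2)** [Po, §§3.5, 3.7, 3.11] Suppose $Q^\#$ is left Noetherian. Every object of $D^{co}(Q)$ is represented by an injective CDG module, and morphisms into such a module are computed in the homotopy category. The finitely generated modules are compact generators of $D^{co}(Q)$. Their own absolute derived category embeds fully faithfully in $D^{co}(Q)$.

If both hypotheses hold, every finitely generated module has a finite resolution by perfect ones: truncate a resolution by finitely generated free $\widehat Q$-modules. The perfect modules are then compact generators of $\mathcal K(Q)$.

**(P3)** [PP, §§1.5, 2.6, 3.5] The functor $M\mapsto M_C$ is an equivalence from CDG $B^e$-modules to DG modules over $C^e=C\otimes_SC^{op}$. It preserves exact sequences, graded projectivity, Hom and tensor products. It sends the diagonal to the diagonal, and the $G\otimes_SF$ to the representable modules. The values of $M_C$ are the complexes $\operatorname{Hom}_{B^e}(G\otimes_SF,M)$.

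**(P4)** [PP, §§3.3–3.4] Suppose $(B^e)^\#$ has finite global dimension, and let $P\in\mathcal K(B^e)$ represent the diagonal. Let $P'\to P$ be a morphism in $\mathcal K(B^e)$ such that $P'_C$ is h-projective and $P'_C\to P_C$ is a quasi-isomorphism. Then the maps (1) are computed by

$$P'\otimes_{B^e}M\to P\otimes_{B^e}M,\qquad \operatorname{Hom}_{B^e}(P,M)\to\operatorname{Hom}_{B^e}(P',M).$$

The base ring in [PP] is ungraded. The proof of (P3) applies verbatim to an evenly graded base, and (P4) concerns only Tor and Ext over the $k$-linear DG category $C^e$.

## 3. The Künneth theorem

The first two lemmas concern ordinary graded algebras, and no Koszul signs occur in them. We write $W(i)$ for a change of internal grading. Graded modules over $E\otimes E^{op}$, formed with or without signs, are the same as graded bimodules. An algebra $E$ of PI type is Noetherian on both sides, since $E\otimes E^{op}$ is free over $E$ and over $E^{op}$. Its quotients are again of PI type.

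The dévissage below is modelled on [Lu, ELS]. The use of an annihilator of an Ext class follows [IT].

**Lemma 3.1.** *Let $E$ be a prime graded algebra of PI type. There is a nonzero homogeneous central element $z$ such that, in the derived category of graded bimodules, $z\colon E(-|z|)\to E$ factors through a bounded complex of finitely generated free bimodules.*

*Proof.* Let $Z$ be the center of $E$, a graded domain, and let $K$ be its fraction field. By Posner's theorem [MR, 13.6.5], $D=E\otimes_ZK$ is a finite-dimensional central simple $K$-algebra.

The ring $D\otimes D^{op}$ is a localization of $E\otimes E^{op}$, so it is Noetherian. It is free over its central subring $K\otimes K$, which is therefore Noetherian too. It follows that $K$ is finitely generated over $k$, by an observation of Vámos. Indeed, a strictly increasing chain of intermediate fields $K_i$ would give a strictly increasing chain of ideals $\ker(K\otimes K\to K\otimes_{K_i}K)$.

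Since $k$ is perfect, $K\otimes K$ is a localization of a smooth $k$-algebra. So $K$ has finite projective dimension over it. By flat base change, $D\otimes_KD^{op}$ has finite projective dimension over $D\otimes D^{op}$. As $D$ is projective over $D\otimes_KD^{op}$, it has finite projective dimension, say $m$, over $D\otimes D^{op}$.

Choose an exact sequence of graded bimodules

$$0\to\Omega\to P_m\to\cdots\to P_0\to E\to0$$

with the $P_i$ finitely generated and free. It gives a triangle $P_\bullet\to E\xrightarrow{\eta}\Omega[m+1]$.

The action of $Z\otimes Z$ on $\operatorname{Ext}^{m+1}_{E\otimes E^{op}}(E,\Omega)$ factors through $Z$. By Noetherianity this Ext commutes with central localization, so it vanishes after tensoring with $K$. Hence $\eta$ is killed by a nonzero element of $Z$. As $\eta$ is homogeneous, it is killed by a nonzero homogeneous $z\in Z$. Then $z$ factors through $P_\bullet$. ∎

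**Lemma 3.2.** *Let $E$ be a graded algebra of PI type, $E'$ any graded algebra, and $W$ a graded $E$-$E'$-bimodule. Let $\mathcal S$ be the thick subcategory of the bounded derived category of graded bimodules generated by all $L\otimes N$, where $L$ is a finitely generated graded left $E$-module and $N$ is a graded subquotient of the right $E'$-module $W$. Then $W\in\mathcal S$.*

*Proof.* Suppose not. Among the graded bimodule subquotients of $W$ outside $\mathcal S$, choose $V$ whose annihilator $\mathfrak p\subset E$ is maximal.

Suppose $I,J$ are graded ideals strictly containing $\mathfrak p$, with $IJ\subset\mathfrak p$. Then $JV$ and $V/JV$ lie in $\mathcal S$ by maximality, and hence so does $V$. This is a contradiction. So $\mathfrak p$ is graded prime, and therefore prime, since the grading is by $\mathbb Z$.

Apply Lemma 3.1 to $\bar E=E/\mathfrak p$, and apply $-\otimes^{\mathbf L}_{\bar E}V$ to the resulting factorization. We find that $z\colon V(-|z|)\to V$ factors through a bounded complex whose terms are finite sums of bimodules $\bar E(i)\otimes V$. So this map is zero in the Verdier quotient by $\mathcal S$.

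On the other hand, its kernel and cokernel are, up to regrading, subquotients of $V$ killed by $\mathfrak p$ and by $z$. They lie in $\mathcal S$ by maximality. So the same map is invertible in the quotient. Thus $V\in\mathcal S$, a contradiction. ∎

**Corollary 3.3.** *If a graded algebra $E$ of PI type has finite global dimension, so does $E\otimes E^{op}$.*

*Proof.* Every $L\otimes N$ has finite projective dimension, so every graded bimodule does by Lemma 3.2. Taking direct sums shows that these dimensions are bounded. ∎

**Theorem 3.4.** *Let $B$ be a CDG $k$-algebra of PI type, $A$ any CDG $k$-algebra, and $Y$ a CDG $B$-$A$-bimodule. Then $Y$ lies in the thick subcategory of $D^{abs}(B\otimes A^{op})$ generated by the $L\otimes N$, where $L$ is a finitely generated left CDG $B$-module and $N$ is a right CDG $A$-module. If $Y$ is Noetherian as a graded right $A^\#$-module, finitely generated $N$ suffice.*

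*Proof.* **Step 1: bimodules over $\widehat B$ and $\widehat A$.** For a graded $\widehat B$-$\widehat A$-bimodule $W$, let $U(W)$ be $W$ with the differential

$$dw=\delta w-(-1)^{|w|}w\delta.$$

The Leibniz rules hold and $d^2w=hw-wh$, so $U(W)$ is a CDG $B$-$A$-bimodule. The functor $U$ is exact. It sends $L\otimes N$ to the tensor product of the corresponding CDG modules. Totalizations of bounded exact complexes are absolutely acyclic. So $U$ and totalization define a triangulated functor from the bounded derived category of graded $\widehat B$-$\widehat A$-bimodules to $D^{abs}(B\otimes A^{op})$.

The algebra $\widehat B$ embeds in $M_2(B^\#)$, so it satisfies a polynomial identity [MR, §13.4]. Also $\widehat B\otimes\widehat B^{op}$ is a finite module over $B^\#\otimes(B^\#)^{op}$. Thus $\widehat B$ is of PI type. By Lemma 3.2, every $U(W)$ lies in the thick subcategory in the statement. If $W$ is Noetherian over $A^\#$, finitely generated $N$ suffice.

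**Step 2: $Y$ is a retract of some $U(W)$.** Form the triangular CDG algebra

$$T=\begin{pmatrix}B&Y\\0&A\end{pmatrix},\qquad h_T=\begin{pmatrix}h_B&0\\0&h_A\end{pmatrix}.$$

Its diagonal idempotents $e_1,e_2$ commute with $\delta$ in $\widehat T$. We have $e_1\widehat Te_1=\widehat B$ and $e_2\widehat Te_2=\widehat A$. Hence

$$W=e_1\widehat Te_2=Y\oplus\delta Y$$

is a graded $\widehat B$-$\widehat A$-bimodule. It is Noetherian over $A^\#$ if $Y$ is.

Since $\widehat T$ is $\mathbb Z$-graded, $x\mapsto|x|x$ is a derivation of it. Let $\widehat T[\theta]$ be the corresponding Ore extension, with $|\theta|=0$ and $\theta x-x\theta=|x|x$. Consider the subspace

$$V=Y\oplus\delta Y\oplus\theta Y\subset e_1\widehat T[\theta]e_2.$$

It is a $B^\#$-$A^\#$-subbimodule, because

$$b\,\delta y=(-1)^{|b|}\bigl(\delta by-(db)y\bigr),\qquad b\,\theta y=\theta by-|b|by.$$

The supercommutator $D=[\delta,-]$ satisfies $D^2=[h_T,-]$ and preserves $V$:

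$$Dy=dy,\qquad D(\delta y)=2h_By-\delta\,dy,\qquad D(\theta y)=-\delta y+\theta\,dy.$$

So $Y\subset U(W)\subset V$ are inclusions of CDG bimodules.

On $V/Y$ define $\sigma(\delta y)=-\theta y$ and $\sigma(\theta y)=0$. The displayed formulas show that $\sigma$ is an odd bimodule map with $D\sigma+\sigma D=1$. So $V/Y$ is contractible, and the composite $Y\to U(W)\to V$ is invertible in $D^{abs}(B\otimes A^{op})$. Thus $Y$ is a retract of $U(W)$ there, and Step 1 finishes the proof. ∎

## 4. Proof of Theorem A

Finite global dimension implies condition 1, by the remark after (P2). Condition 2 implies smoothness: by (P3), it places the diagonal of $C$ in the thick subcategory of $D(C^e)$ generated by the representable modules. It remains to prove the equivalences.

**1 ⇒ 2.** Apply Theorem 3.4 with $A=B$ and $Y=B$. The diagonal lies in the thick subcategory generated by the $L\otimes N$ with $L$ and $N$ finitely generated. The product $\otimes$ is an exact DG functor in each variable, so it descends to absolute derived categories. By condition 1, each such $L\otimes N$ lies in the thick subcategory generated by the $G\otimes F$.

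**2 ⇒ 3.** Choose a projective resolution $P_\bullet$ and an injective resolution $I^\bullet$ of $M_C$ in the exact category of [PP, §2.1]. Their terms are respectively projective and injective as graded modules. For a DG $C^e$-module $N$, the comparison maps for Tor and Ext [PP, §2.2] are

$$\operatorname{Tot}^\oplus(N\otimes_{C^e}P_\bullet)\to\operatorname{Tot}^\Pi(N\otimes_{C^e}P_\bullet),$$
$$\operatorname{Tot}^\oplus\operatorname{Hom}(N,I^\bullet)\to\operatorname{Tot}^\Pi\operatorname{Hom}(N,I^\bullet).$$

Their cones are exact DG functors of $N$, so they define triangulated functors on the absolute derived category. For representable $N$, the source and target of each map both compute a value of $M_C$, and the cones are acyclic. By condition 2 and (P3), the cones are acyclic for the diagonal as well.

**3 ⇒ 4** is trivial.

**4 ⇒ 1.** By symmetry it suffices to treat left modules. Let $I$ be an injective left CDG module with $\operatorname{Hom}_B(G,I)$ acyclic for all perfect $G$. Let $L$ be finitely generated, and put $M=\operatorname{Hom}_k(L,I)$. For every bimodule $X$,

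$$\operatorname{Hom}_{B^e}(X,M)=\operatorname{Hom}_B(X\otimes_BL,I).$$

For $X=G\otimes F$ this is $\operatorname{Hom}_k(F\otimes_BL,\operatorname{Hom}_B(G,I))$, which is acyclic. So $M_C$ is acyclic and $HH^*(C,M_C)=0$.

A resolution of $B$ by projective CDG bimodules splits as a complex of graded right modules. It therefore stays exact after applying $-\otimes_BL$ and then $\operatorname{Hom}_B(-,I)$. By the definition of Ext of the second kind,

$$HH^{II,*}(B,M)=H^*\operatorname{Hom}_B(L,I).$$

Condition 4 forces this to vanish for all $L$. By (P2), $I=0$ in $D^{co}(B)$.

Thus the perfect modules are compact generators of $D^{co}(B)$. Every compact object lies in the thick subcategory they generate [Ne, Theorem 2.1]. The full faithfulness in (P2) now gives condition 1. ∎

Theorem 3.4 also has consequences for algebras that satisfy no polynomial identity.

**Corollary 4.1.** *Let $B$ be a CDG $k$-algebra with an exhaustive multiplicative filtration $k=B_0\subset B_1\subset\cdots$ such that $dB_i\subset B_{i+1}$ and $h\in B_2$. Suppose the associated graded algebra is Koszul of finite homological dimension. Then both maps (1) are isomorphisms for all $M$.*

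In [PP, Corollary 4.6.B] this is proved assuming that the differential and curvature of the dual CDG coalgebra $\mathcal C$ vanish on its maximal cosemisimple subcoalgebra.

*Proof.* The proofs of [PP, Corollaries 4.6.A–B] give the following without that assumption. The algebras $B$, $B^{op}$ and $B^e$ have finite global dimension, and their coderived categories are generated by perfect modules. Koszul duality identifies these categories with those of $\mathcal C$, $\mathcal C^{op}$ and $\mathcal C\otimes\mathcal C^{op}$, compatibly with external products. By [PP, Theorem 3.5.C], it suffices to show that external products of comodules generate $D^{co}(\mathcal C\otimes\mathcal C^{op})$.

This category is generated by the finite-dimensional CDG comodules [Po, §5.5]. Each of these is a comodule over $\mathcal D\otimes\mathcal D^{op}$ for some finite-dimensional graded subcoalgebra $\mathcal D$. Replacing $\mathcal D$ by $\mathcal D+d\mathcal D$, we may assume it is a CDG subcoalgebra. The comodule is then a CDG bimodule over the finite-dimensional CDG algebra $\mathcal D^*$. Apply Theorem 3.4 and corestrict to $\mathcal C\otimes\mathcal C^{op}$. Corestriction is an exact DG functor that preserves external products. ∎

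## 5. Kodaira–Spencer operators

We adapt Eisenbud's construction [Ei] to CDG modules. Let $Q$ be a CDG $k$-algebra. Let $f_1,\dots,f_n$ be homogeneous even central elements with $df_j=0$, such that $Q^\#$ is flat over the polynomial ring $k[f_1,\dots,f_n]$. Put $\bar Q=Q/(f)$. An object of $\mathcal K(\bar Q)$ *lifts* if it is isomorphic to $Z/(f)Z$ for some $Z\in\mathcal K(Q)$.

**Proposition 5.1.** *There are natural transformations $\kappa_j\colon Y\to Y[2-|f_j|]$ on $\mathcal K(\bar Q)$, compatible with shifts, with the following properties.*

- *(a) If $Y$ lifts, all $\kappa_j$ vanish on $Y$.*
- *(b) Let $Y/\!/\kappa$ be obtained from $Y$ by taking successively the cones of $\kappa_n,\dots,\kappa_1$. Then $Y/\!/\kappa$ lifts.*
- *(c) If $\partial$ is a homogeneous even derivation of $Q^\#$ commuting with $d$, then multiplication by $\partial(h)$ equals $\sum_j\partial(f_j)\kappa_j$ in $\mathcal K(\bar Q)$. The case $n=0$ is allowed.*
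- *(d) If $|f_j|=2$ and $c\in k$, replacing $h$ by $h-cf_j$ replaces $\kappa_j$ by $\kappa_j-c$.*

*Proof.* Adding a large free module over $\widehat Q$ or $\widehat{\bar Q}$ makes any projective CDG module free, by Eilenberg's swindle. It does not change the homotopy type. So we work with free modules.

Flatness gives the vanishing of the first Koszul homology of $f$ on a free $Q^\#$-module. In such a module, therefore,

$$\textstyle\sum_jf_jx_j=0\quad\Longrightarrow\quad x_j\equiv0\pmod{(f)}\ \text{ for all }j.\tag{2}$$

Given $Y$, lift it to a free graded $Q^\#$-module $\tilde Y$. Lift its differential to an operator $\tilde d$ satisfying the Leibniz rule, by choosing values on a basis. The map $h-\tilde d^2$ is $Q^\#$-linear and vanishes modulo $(f)$. So

$$h-\tilde d^2=\textstyle\sum_jf_jt_j\tag{3}$$

for some $Q^\#$-linear maps $t_j$ of degree $2-|f_j|$. The left side commutes with $\tilde d$. By (2), the reduction $\kappa_j$ of $t_j$ is closed.

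Let $g\colon Y\to Y'$ be closed of degree zero, with linear lift $\tilde g$. Write $\tilde d'\tilde g-\tilde g\tilde d=\sum_jf_jg_j$. Then

$$\textstyle\sum_jf_j\bigl(t'_j\tilde g-\tilde gt_j+\tilde d'g_j+g_j\tilde d\bigr)=0.$$

By (2), $\kappa'_jg$ and $g\kappa_j$ are homotopic. This proves naturality, and the case $g=1$ proves independence of choices. Compatibility with shifts, (a) and (d) are immediate from (3).

**(b)** Let $Y_m$ be a free CDG module over $Q/(f_1,\dots,f_m)$. Lift it to $Q$ as above, with $h-\tilde d^2=\sum_{j\le m}f_jt_j$, and put $Z=\tilde Y_m/(f_1,\dots,f_{m-1})\tilde Y_m$. On $Z$ we have $h-\tilde d^2=f_mt_m$. Since $f_m$ acts injectively on $Z$, also $[\tilde d,t_m]=0$ there. Hence the matrix

$$\begin{pmatrix}\tilde d&t_m\\ f_m&-\tilde d\end{pmatrix}$$

has square $h$. It makes $Z\oplus Z[|f_m|-1]$ a free CDG module $Y_{m-1}$ over $Q/(f_1,\dots,f_{m-1})$.

The reduction of $Y_{m-1}$ to $\bar Q$ is the cone of $t_m$ on the reduction of $Y_m$. That map represents $\kappa_m$, as one sees by using the same lift in (3). Starting from $Y_n=Y$, we obtain a lift $Y_0$ of $Y/\!/\kappa$, up to shift.

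**(c)** The elements $\partial(h)$ and $\partial(f_j)$ are central and closed; for $\partial(h)$, use $[\partial,d^2]=0$. Let $\nabla$ act on $\tilde Y$ by applying $\partial$ to the coefficients in a basis. Since $[\partial,d]=0$, the odd operator $\sigma=[\nabla,\tilde d]$ is $Q^\#$-linear. By (3),

$$\tilde d\sigma+\sigma\tilde d=[\nabla,\tilde d^2]=\partial(h)-\textstyle\sum_j\partial(f_j)t_j-\sum_jf_j[\nabla,t_j].$$

Reducing modulo $(f)$ proves (c). ∎

## 6. Proof of Theorem B

Take $Q=B\otimes_kB^{op}$ and $f_j=s_j\otimes1-1\otimes s_j$. The algebra $Q^\#$ is flat over $k[s]\otimes k[s]$, hence over $k[f]$. We have $\bar Q=B\otimes_{k[s]}B^{op}$. By étaleness $S$ is a direct factor of $S\otimes_{k[s]}S$, so $B^e$ is a direct factor of $\bar Q$. Proposition 5.1 therefore defines operators $\kappa_j$ on

$$\mathcal T=\mathcal K(B^e)\simeq D^{co}(B^e).$$

These are the operators of the theorem.

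The ring $(B^e)^\#$ is Noetherian of finite global dimension. So the perfect modules are compact generators of $\mathcal T$, and the diagonal is represented by a perfect module $P$. Let $\mathcal L\subset\mathcal T$ be the localizing subcategory generated by the $G\otimes_SF$.

**Step 1: $Y/\!/\kappa\in\mathcal L$ for every $Y\in\mathcal T$.** The Koszul complex on $f$ shows that $(B^e)^\#$, and hence $B^\#$, has finite projective dimension over $Q^\#$. Tensoring a finite bimodule resolution with a one-sided module shows that $B^\#$ has finite global dimension. So does $Q^\#$, by Corollary 3.3.

By Theorem 3.4 and (P1), $\mathcal K(Q)$ is generated by external products $L\otimes_kN$. Perfect modules generate $D^{co}(B)$ and $D^{co}(B^{op})$. Hence the $G\otimes_kF$ generate $\mathcal K(Q)$ as a localizing subcategory.

The functor $B^e\otimes_Q-\colon\mathcal K(Q)\to\mathcal T$ is triangulated, preserves sums, and sends $G\otimes_kF$ to $G\otimes_SF$. Its image therefore lies in $\mathcal L$. By Proposition 5.1(b), this image contains $Y/\!/\kappa$.

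**Step 2: proof of part 1.** For perfect $X\in\mathcal T$, put $H_X(Y)=\operatorname{Hom}^*_{\mathcal T}(X,Y)$. By naturality, $\kappa_j$ acts on this group in the same way through $X$ as through $Y$. Call $Y$ *$\kappa_j$-torsion* if this action is locally nilpotent for all $X$. Such objects form a localizing subcategory.

The module $G\otimes_SF$ is a summand of the reduction of $G\otimes_kF$. By Proposition 5.1(a),

$$\kappa_j=0\ \text{ on }G\otimes_SF.\tag{4}$$

So every object of $\mathcal L$ is torsion.

For the converse, compactness of $X$ gives

$$H_X(Y[\kappa_j^{-1}])=H_X(Y)[\kappa_j^{-1}].\tag{5}$$

If $Y$ is $\kappa_j$-torsion, it follows that $Y[\kappa_j^{-1}]=0$. Consider the quotient of $\mathcal T$ by the localizing subcategory generated by the cone of $\kappa_j$ on $Y$. There the transition maps of the telescope are invertible, so $Y\cong Y[\kappa_j^{-1}]=0$. Thus $Y$ lies in that localizing subcategory.

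If $Y$ is torsion, so are all its iterated cones. Applying the last observation for $j=n,\dots,1$ puts $Y$ in the localizing subcategory generated by $Y/\!/\kappa$. By Step 1, $Y\in\mathcal L$.

**Step 3: proof of part 2.** By (5), $\Gamma_jY$ is $\kappa_j$-torsion. It lies in the localizing subcategory generated by $Y$, so it is also $\kappa_i$-torsion whenever $Y$ is. Thus $\Gamma P$ is torsion, and $\Gamma P\in\mathcal L$. By (P3), $(\Gamma P)_C$ is h-projective.

The cone of $\Gamma P\to P$ is an iterated extension of objects of the form $Y[\kappa_j^{-1}]$. By (4) and (5), $H_{G\otimes_SF}$ vanishes on these. So $(\Gamma P)_C\to P_C$ is a quasi-isomorphism. Part 2 now follows from (P4) with $P'=\Gamma P$.

**Step 4: proof of part 3.** Since $P$ is perfect, it is torsion exactly when all $\kappa_j$ are nilpotent in $H_P(P)=HH^{II,*}(B)$. By part 1, this is equivalent to (RD). It is also equivalent to invertibility of $\Gamma P\to P$, which makes both maps (1) isomorphisms.

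Conversely, let $Z$ be the cone of $\Gamma P\to P$. If the cohomological map is always an isomorphism, take $M=Z$ to get $Z=0$. If the homological map is always an isomorphism, take $M=\operatorname{Hom}_{B^e}(X,B^e)$ with $X$ perfect. This gives $H_X(Z)=0$ for all such $X$, so again $Z=0$. ∎

**Remark 6.1.** Suppose $\partial_j$ is a homogeneous even derivation of $B^\#$ commuting with $d$, with $\partial_j(s_j)=1$ and $\partial_j(s_i)=0$ for $i\ne j$. Applying Proposition 5.1(c) to $\partial_j\otimes1$ shows that $\kappa_j$ is left multiplication by $\partial_j(h)$.

Such derivations exist when $B=(A,0,w)$ is commutative, even and essentially smooth over $S$. Theorem B then computes $HH_*(C)$ as ordinary local cohomology along $(\partial_1w,\dots,\partial_nw)$. On the relative critical locus these equations cut out the nonregular locus of $w$. This is Walker's formula over $S$.

## 7. Proof of Theorem C

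Unfold the $\mathbb Z/2$-graded algebra $B$ to

$$\tilde B=\bigoplus_{i\in\mathbb Z}B^{\,i\bmod2}\,v^i\subset B^\#[v^{\pm1}],$$

with differential $bv^i\mapsto(db)v^{i+1}$ and curvature $hu$, where $u=v^2$. This is a flat CDG algebra over $S=k[u^{\pm1}]$. Unfolding identifies $\mathbb Z/2$-graded modules and bimodules over $k$ with $\mathbb Z$-graded ones over $S$. It identifies the two Hochschild theories and the maps (1) accordingly.

The algebra $\tilde B^\#$ satisfies a polynomial identity. Its enveloping algebra over $k$ is the identity component of a $(\mathbb Z/2)^2$-grading on the Noetherian ring $(B^\#\otimes(B^\#)^{op})[v^{\pm1},v'^{\pm1}]$, so it is Noetherian.

By Corollary 3.3 with the trivial grading, ungraded $B^\#$-bimodules have bounded projective dimension. A graded module that is projective as an ungraded module is graded projective, so the same bound holds for $\mathbb Z/2$-graded bimodules. Thus Theorem B applies with $s_1=u$, and $\kappa$ has degree zero.

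**Part 1.** Tensor the triangle $\Gamma P\to P\to P[\kappa^{-1}]$ with $M$ and take homology.

**Part 2.** Here $\tilde B=(J[u^{\pm1}],0,uw)$. Remark 6.1 with the derivation $\partial/\partial u$ gives $\kappa=w$. The derivation $\partial/\partial u-u^{-1}\epsilon$ also sends $u$ to $1$, and it kills $uw$. So $\kappa=0$, and Theorem B(3) applies.

**Part 3.** The algebras $(B^\#,d,h-c)$ all have the same enveloping algebra and the same diagonal $P$. By Proposition 5.1(d), their Kodaira–Spencer operators are $\kappa-c$.

We first show that $\kappa$ is algebraic in $\Lambda=\operatorname{End}_{\mathcal T}(P)$. The field $K=k(t)$ is perfect, since it has characteristic zero. The $K$-algebra $(B^\#\otimes K,d,h-t)$ satisfies our hypotheses. Indeed, multilinear identities and finite bimodule dimension survive extension of scalars, and the enveloping algebra is a localization of a polynomial ring over a Noetherian ring.

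The $k$-linear derivation $\partial/\partial t$ commutes with $d$ and sends the unfolded curvature $(h-t)u$ to the unit $-u$. By Proposition 5.1(c) with $n=0$, every perfect module over this algebra is contractible. By Theorem B(1) over $K$, every torsion bimodule is therefore zero.

The cone of $\kappa-t$ on $P\otimes K$ is torsion. So $\kappa-t$ is invertible in $\operatorname{End}(P\otimes K)=\Lambda\otimes K$. Clearing denominators gives

$$(\kappa-t)a(t)=q(t),\qquad a\in\Lambda[t],\quad 0\ne q\in k[t].$$

The polynomial $q(t)-q(\kappa)$ is also left divisible by $\kappa-t$ in $\Lambda[t]$. Hence so is the constant $q(\kappa)$. Comparing degrees in $t$ gives $q(\kappa)=0$.

It follows that each $H_X(P)$ is a finite direct sum of generalized eigenspaces of $\kappa$. Let $P_c\to P$ be the local cohomology for $\kappa-c$. By (5), $H_X(P_c)$ maps isomorphically onto the generalized $c$-eigenspace. So

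$$\bigoplus_cP_c\longrightarrow P$$

is an isomorphism in $\mathcal T$. Taking $X=P$ shows that $P_c\ne0$ exactly when $c$ is a root of the minimal polynomial of $\kappa$. Both direct sum formulas now follow from Theorem B(2).

Finally, $(P_c)_{C_c}$ is an h-projective resolution of the diagonal of $C_c$. So $P_c=0$ exactly when $H^0(C_c)=0$. As a summand of $P$, the object $P_c$ is compact. Hence the diagonal of $C_c$ is compact in $D(C_c^e)$, which means that $C_c$ is smooth. ∎

**Corollary 7.1.** *Let $J$ be the Jacobi algebra over $\mathbb C$ of a zigzag consistent dimer on a torus, with its canonical central potential $\ell$. For the category of finitely generated projective matrix factorizations of $(J,\ell)$, the map from compactly supported to ordinary Hochschild cohomology is an isomorphism. So is the comparison map in homology.*

*Proof.* The algebra $J$ is a noncommutative crepant resolution of an affine toric threefold; see [Br] and [Wo, §§1–2]. In particular, it is finite over its finitely generated center and has finite global dimension. A perfect matching defines a grading of $J$ in which $\ell$ has degree one. Apply Theorem C(2) to the Euler derivation of that grading. ∎

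Wong's computation in [Wo] therefore gives the ordinary Hochschild cohomology of these categories.

## 8. The hypotheses

**The grading.** Theorem A fails for $\mathbb Z/2$-gradings, by the example $(k,0,1)$ of [PP, §4.9]. There $\kappa=1$.

**Perfectness.** Let $\operatorname{char}k=p$ and $S=k(a)$. Take $B=(S[x,y^{\pm1}],0,y(x^p-a))$ with $|x|=0$ and $|y|=2$. By Remark 6.1, $\kappa=-y$ is invertible, so $HH^*(C)=0$. After adjoining $\alpha=a^{1/p}$, the factorization $(x-\alpha)\cdot y(x-\alpha)^{p-1}$ is not contractible. So the diagonal is nonzero in $\mathcal T$, and $HH^{II,*}(B)\ne0$. Thus Theorem A fails over the imperfect field $S$. A similar example appears in [Wa].

**The Noetherian condition.** It is not enough that $B^\#$ be a Noetherian PI algebra of finite global dimension. Take the field $B=k(x_1,x_2,\dots)$ in degree zero and $M=\bigoplus_{i\in\mathbb Z}B[i]$. In each degree, the homological comparison map is $\bigoplus_i\Omega^i_{B/k}\to\prod_i\Omega^i_{B/k}$, which is not surjective.

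**Characteristic zero.** Theorem C(3) fails in characteristic $p$ for $(k[x],0,x^p)$, where every value is critical [Wa].

## References

- [BIK] D. Benson, S. Iyengar, H. Krause, *Local cohomology and support for triangulated categories*, Ann. Sci. Éc. Norm. Supér. 41 (2008).
- [Br] N. Broomhead, *Dimer models and Calabi–Yau algebras*, Mem. Amer. Math. Soc. 215 (2012).
- [Dy] T. Dyckerhoff, *Compact generators in categories of matrix factorizations*, arXiv:0904.4713.
- [Ei] D. Eisenbud, *Homological algebra on a complete intersection, with an application to group representations*, Trans. Amer. Math. Soc. 260 (1980).
- [ELS] A. Elagin, V. Lunts, O. Schnürer, *Smoothness of derived categories of algebras*, arXiv:1810.07626.
- [EP] A. Efimov, L. Positselski, *Coherent analogues of matrix factorizations and relative singularity categories*, Algebra Number Theory 9 (2015).
- [GHLR] A. Guan, J. Holstein, A. Lazarev, K. Rasmussen, *Hochschild cohomology of the second kind: Koszul duality and Morita invariance*, arXiv:2312.16645.
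- [IT] S. Iyengar, R. Takahashi, *Annihilation of cohomology and strong generation of module categories*, Int. Math. Res. Not. (2016).
- [KS] A. Kundu, B. Sreedhar, *A Hochschild–Kostant–Rosenberg type theorem for coherent matrix factorizations*, arXiv:2609.30018.
- [LP] K. Lin, D. Pomerleano, *Global matrix factorizations*, arXiv:1101.5847.
- [Lu] V. Lunts, *Categorical resolution of singularities*, J. Algebra 323 (2010).
- [MR] J. McConnell, J. Robson, *Noncommutative Noetherian Rings*, Amer. Math. Soc., 2001.
- [Ne] A. Neeman, *The Grothendieck duality theorem via Bousfield's techniques and Brown representability*, J. Amer. Math. Soc. 9 (1996).
- [Po] L. Positselski, *Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence*, Mem. Amer. Math. Soc. 212 (2011).
- [PP] A. Polishchuk, L. Positselski, *Hochschild (co)homology of the second kind I*, arXiv:1010.0982.
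- [Pr] A. Preygel, *Thom–Sebastiani and duality for matrix factorizations*, arXiv:1101.5834.
- [Wa] M. Walker, with an appendix by B. Briggs, *On the Hochschild homology of curved algebras*, arXiv:2408.13334.
- [Wo] M. Wong, *Dimer models and Hochschild cohomology*, arXiv:1908.03005.
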